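\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the Jentzen--R\"ockner regularity theorem
for stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Jentzen and R\"ockner on the regularity in space and time
of stochastic partial differential equations (SPDEs) with nonlinear
multiplicative trace class noise is proved in full. All of its
regularity assertions are read off from one estimate, which bounds the
distance between the solution and the semigroup orbit through an earlier
value of the solution.

\medskip\noindent
{\bf Key words:} stochastic evolution equations, analytic semigroups,
mild increments, regularity

\medskip\noindent
{\bf AMS subject classification:} 60H15, 35R60
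\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this article is the smoothness, in space and in time, of
the mild solution of a semilinear parabolic SPDE
\begin{equation}\label{eq:abstract}
  dX_t=\big[AX_t+F(X_t)\big]\,dt+B(X_t)\,dW_t,\qquad X_0=\xi,
\end{equation}
in a Hilbert space $H$. Smoothness in space is measured in the
fractional domain spaces $V_r$ of $A$. A.~Jentzen \&
M.~R\"ockner~\cite{jr12} considered coefficients which are Lipschitz
continuous on $H$, with $B$ of linear growth on $V_\alpha$ for some
$\alpha<\frac12$. They showed that the solution inherits the
$V_\gamma$-regularity of $\xi$ for $\alpha\le\gamma<\alpha+\frac12$, and
they found its H\"older exponents in time. We give a proof of their
theorem which takes little more than a page.

A typical case is the equation
\begin{equation}\label{eq:heat}
  dX_t(x)=\Big[\tfrac{\partial^2}{\partial x^2}X_t(x)+f(X_t(x))\Big]dt
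  +b(X_t(x))\sum_{j=1}^\infty
  \frac{\sqrt2\cos(j\pi x)}{j^{\rho/2}}\,d\beta^j_t
\end{equation}
on $(0,1)$ with Dirichlet boundary conditions. Here
$f,b\colon\mathbb R\to\mathbb R$ are Lipschitz continuous, $\rho>1$, and
the $\beta^j$ are independent standard Brownian motions. For small
$\alpha>0$ the associated operator $B$ grows linearly on $V_\alpha$, but
it need not be Lipschitz continuous there. This is why the theorem does
not follow from a contraction argument in $V_\gamma$.

Let us recall the existing arguments. In~\cite{jr12} the solution is
constructed among $V_\alpha$-valued processes, and the three summands of
the mild formula are studied one at a time. The increment of each
convolution is cut into a recent part and a past part, and the past part
is estimated in an auxiliary space $V_{\gamma+\varepsilon}$.
Measurability is obtained from Kuratowski's theorem. R.~Kruse \&
S.~Larsson~\cite{kl12} reach the border case $\gamma=\alpha+\frac12$ for
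self-adjoint $A$ with compact inverse. They take the theorem
of~\cite{jr12} as an input, and they too split a time increment into five
terms. J.~Hong \& Z.~Liu~\cite{hl19} work under weaker hypotheses (see
also~\cite{hhl}). They combine a local fixed point argument on balls with
a singular Gronwall inequality, and they use the factorization method to
obtain H\"older continuous paths, which requires moments of order $p>2$
and costs $1/p$ in the exponent. Irregular initial values are treated
in~\cite{ajk,nt26}.

Our approach is to estimate only the \emph{mild increment}
$X_t-e^{A(t-s)}X_s$. The initial value and the integrals over $[0,s]$
cancel in this expression. If $X$ is bounded in $L^p(\Omega;V_a)$, where
$a\in\{0,\alpha\}$, then integrating a power of the time variable gives
\begin{equation}\label{eq:idea}
  \big\|X_t-e^{A(t-s)}X_s\big\|_{L^p(\Omega;V_r)}
  \le C\,(t-s)^{\min(\frac12+a-r,\frac12)},
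  \qquad 0\le r<a+\tfrac12 .
\end{equation}
This inequality is used in three ways. With $s=0$ it carries $X$ from $H$
to $V_\alpha$, and from $V_\alpha$ to $V_\gamma$. With $s$ close to $t$ it
says that $X$ is locally close to a continuous orbit of the semigroup, so
$X$ is continuous. Finally, adding $(e^{A(t-s)}-I)X_s$ gives the H\"older
estimate. Hence there is no need for increment estimates for the three
summands, for the spaces $V_{\gamma+\varepsilon}$, for factorization or
for a singular Gronwall inequality. Kuratowski's theorem is not needed
either, since we integrate only the smoothed coefficients $e^{Ah}F$ and
$e^{Ah}B$, which are continuous.

The simplification lies in this arrangement, and the ingredients have
earlier sources. The two-step bootstrap is described in the introduction
of~\cite{jr12}, and the factor $e^{A(t-s)}-I$ is extracted from the
individual summands in~\cite{jr12,kl12}. Mild increments are a basic tool
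in the theory of rough evolution equations of M.~Gubinelli \&
S.~Tindel~\cite{gt10}. Closest to our use of them is the work of
J.~Liang \& S.~Tang~\cite[Propositions~2.2 and~4.6]{lt23}, who compare
mild and ordinary increments in $L^p(\Omega)$ and bound the former for
SPDEs with a Young drift. J.~N.~Naik \& L.~P.~Tripathi~\cite{nt26} also
restart the equation in order to prove H\"older estimates; they note that
their result does not recover the higher regularity of~\cite{jr12}. The
contraction argument in $H$ with Bielecki's exponential weight is
classical, and we include it to keep the proof complete.

Section~\ref{sec:setting} lists the hypotheses and
Section~\ref{sec:main} states the theorem. Section~\ref{sec:examples}
contains two illustrations. The proof, which does not depend on them,
occupies Section~\ref{sec:proof}.

\section{Setting and assumptions}\label{sec:setting}

The hypotheses are those of~\cite{jr12}. Fix $T\in(0,\infty)$, separable
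real Hilbert spaces $H$ and $U$, and a probability space
$(\Omega,\mathcal F,\mathbb P)$ carrying a normal filtration
$(\mathcal F_t)_{t\in[0,T]}$. The noise $W$ is a $U$-valued $Q$-Wiener
process for this filtration, with $Q$ of trace class. We write
$U_0=Q^{1/2}(U)$ for its Cameron--Martin space and $HS(U_0,E)$ for the
Hilbert--Schmidt operators from $U_0$ to a Hilbert space $E$.

\begin{assumption}[Linear operator $A$]\label{as:A}
The operator $A\colon D(A)\subset H\to H$ is the generator of a strongly
continuous analytic semigroup $(e^{At})_{t\ge0}$.
\end{assumption}

Choose $\eta\ge0$ such that the spectrum of $A$ lies in
$\{\operatorname{Re}\lambda<\eta\}$. For $r\ge0$ put
$V_r=D((\eta-A)^r)$ and $\|v\|_{V_r}=\|(\eta-A)^rv\|_H$. These are
separable Hilbert spaces, $V_0=H$, and $V_a$ embeds continuously in $V_r$
when $a\ge r$.

\begin{assumption}[Drift term $F$]\label{as:F}
The map $F\colon H\to H$ satisfies a global Lipschitz condition.
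\end{assumption}

\begin{assumption}[Diffusion term $B$]\label{as:B}
The map $B\colon H\to HS(U_0,H)$ satisfies a global Lipschitz condition.
For some $\alpha\in[0,\frac12)$ and $c\ge0$, every $v\in V_\alpha$
satisfies $B(v)\in HS(U_0,V_\alpha)$ and
$\|B(v)\|_{HS(U_0,V_\alpha)}\le c\,(1+\|v\|_{V_\alpha})$.
\end{assumption}

\begin{assumption}[Initial value $\xi$]\label{as:xi}
For some $\gamma\in[\alpha,\alpha+\frac12)$ and $p\in[2,\infty)$, the
initial value $\xi$ is an $\mathcal F_0$-measurable element of
$L^p(\Omega;V_\gamma)$.
\end{assumption}

\section{Main result}\label{sec:main}

The following statement is Theorem~1 of~\cite{jr12}.

\begin{theorem}[Jentzen \& R\"ockner]\label{thm:main}
Under Assumptions~\ref{as:A}--\ref{as:xi} there is a predictable process
$X\colon[0,T]\times\Omega\to V_\gamma$ such that
\begin{equation}\label{eq:moments}
  \sup_{t\in[0,T]}\mathbb E\big[\|X_t\|_{V_\gamma}^p\big]<\infty,
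  \qquad
  \sup_{t\in[0,T]}\mathbb E\big[\|B(X_t)\|_{HS(U_0,V_\alpha)}^p\big]<\infty
\end{equation}
and such that, for each $t\in[0,T]$, almost surely
\begin{equation}\label{eq:mild}
  X_t=e^{At}\xi+\int_0^te^{A(t-u)}F(X_u)\,du
  +\int_0^te^{A(t-u)}B(X_u)\,dW_u .
\end{equation}
Any two such processes are modifications of each other. The map
$t\mapsto X_t$ is continuous from $[0,T]$ to $L^p(\Omega;V_\gamma)$, and
for every $r\in[0,\gamma)$
\begin{equation}\label{eq:holder}
  \sup_{0\le s<t\le T}
  \frac{\|X_t-X_s\|_{L^p(\Omega;V_r)}}{(t-s)^{\min(\gamma-r,\frac12)}}
  <\infty .
\end{equation}
\end{theorem}

We add two remarks. First, the proof also gives, for $r\in[0,\gamma]$,
\begin{equation}\label{eq:extra}
  \sup_{0\le s<t\le T}
  \frac{\|X_t-e^{A(t-s)}X_s\|_{L^p(\Omega;V_r)}}
       {(t-s)^{\min(\frac12+\alpha-r,\frac12)}}<\infty .
\end{equation}
Unlike the exponent in~\eqref{eq:holder}, this exponent is still positive
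at $r=\gamma$.

Second, suppose that $X$ is known to be bounded in
$L^p(\Omega;V_{\alpha+1/2})$, as in the situation of~\cite{kl12}. Then the
last display of the proof gives~\eqref{eq:holder} with
$\gamma=\alpha+\frac12$ as well.

\section{Examples}\label{sec:examples}

\subsection{A stochastic reaction diffusion equation}

Consider~\eqref{eq:heat} in $H=U=L^2(0,1)$, with a deterministic initial
value in $C^2([0,1])$ which vanishes at both end points. It is verified
in~\cite[Section~4]{jr12} that the assumptions hold for all
$\alpha\in[0,\min(1,\rho-1)/4)$, all
$\gamma\in[\alpha,\alpha+\frac12)$ and all $p\ge2$. For $\rho\ge2$, for
instance, Theorem~\ref{thm:main} shows that the solution is continuous in
$L^p(\Omega;V_\gamma)$ for each $\gamma<\frac34$. It is H\"older
continuous of order $\frac12$ in $L^p(\Omega;V_r)$ for each $r<\frac14$,
and of every order below $\frac14$ in
$L^p(\Omega;V_{1/2})=L^p(\Omega;H_0^1(0,1))$.

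\subsection{Diagonal equations and sharpness of the exponents}

Let $(e_j)_{j\ge1}$ be an orthonormal basis of $H$, let $Ae_j=-2^je_j$,
$\eta=0$, $F=0$ and $T=1$, and let $W$ be a real Brownian motion. Put
$h=2^{-n}$ with $n\ge1$. If $\xi=0$ and
$B\equiv\sum_jj^{-1}2^{-j\alpha}e_j$, then It\^o's isometry gives
\[
  \mathbb E\big[\|X_h\|_{V_r}^2\big]
  =\sum_{j=1}^\infty\frac{2^{2j(r-\alpha)}}{j^2}\cdot
   \frac{1-\exp(-2^{j+1}h)}{2^{j+1}} .
\]
The terms $j=1$ and $j=n$ have the orders $h$ and
$n^{-2}h^{1+2\alpha-2r}$. If instead $B=0$ and
$\xi=\sum_jj^{-1}2^{-j\gamma}e_j$, then the $n$-th coordinate shows that
$\|X_h-X_0\|_{V_r}\ge(1-e^{-1})\,n^{-1}h^{\gamma-r}$. So the exponents
in~\eqref{eq:holder} and~\eqref{eq:extra} cannot be increased in general.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We abbreviate $S_t=e^{At}$, $\|\cdot\|_r=\|\cdot\|_{L^p(\Omega;V_r)}$ and
$x^+=\max(x,0)$. The letter $C$ stands for finite constants which depend
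only on the data of Section~\ref{sec:setting} and on the indices $a,r$.
Note that $\gamma<1$. The first lemma collects the textbook facts that we
use.

\begin{lemma}\label{lem:facts}
Let $E$ be a separable Hilbert space and let $a,r\in[0,1]$.
\begin{enumerate}
\item[(i)] The semigroup $S$ is strongly continuous on $V_r$, and for
$h\in(0,T]$
\[
  \|S_h\|_{L(V_a,V_r)}\le Ch^{-(r-a)^+},\qquad
  \|S_h-I\|_{L(V_a,V_r)}\le Ch^{a-r}\quad\text{if }r\le a .
\]
In particular, $h\mapsto S_h\in L(H,V_r)$ is continuous on $(0,T]$ if
$r<1$.
\item[(ii)] Let $0\le s\le t\le T$, and let $f$ and $g$ be predictable
processes with values in $E$ and $HS(U_0,E)$. If the right hand side below
is finite, then the integrals on the left exist in $E$, and
\begin{multline*}
  \Big\|\int_s^tf_u\,du+\int_s^tg_u\,dW_u\Big\|_{L^p(\Omega;E)}\\
  \le\int_s^t\|f_u\|_{L^p(\Omega;E)}\,du
  +C\Big(\int_s^t\|g_u\|_{L^p(\Omega;HS(U_0,E))}^2\,du\Big)^{1/2}.
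\end{multline*}
\item[(iii)] An adapted $E$-valued process on $[0,T]$ which is continuous
in probability has a predictable modification.
\end{enumerate}
\end{lemma}

For (i), apply \cite[Chapter~2, Theorem~6.13]{p83} to $e^{-\eta h}S_h$ and
use $e^{\eta h}=1+O(h)$. The last assertion of (i) follows by factoring
$S_{h+k}-S_h=(S_k-I)S_h$ through $V_1$. Part (ii) combines Minkowski's
inequality with the Burkholder--Davis--Gundy inequality
\cite[Lemma~7.7]{dz92}, and (iii) is \cite[Proposition~3.6]{dz92}.

Let $\mathcal V_r$ be the space of predictable $V_r$-valued processes $Y$
with finite norm $\sup_{t\in[0,T]}\|Y_t\|_r$, modifications being
identified. It is complete: an absolutely convergent series converges
almost surely at each time, and its pointwise sum, set to zero where it
diverges, is predictable. For $Y\in\mathcal V_0$ we put
\[
  (\Phi Y)_t=S_t\xi+\int_0^tS_{t-u}F(Y_u)\,du
  +\int_0^tS_{t-u}B(Y_u)\,dW_u .
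\]
Predictable modifications agree $du\otimes\mathbb P$-almost everywhere, so
the choice of a representative of $Y$ does not matter.

\begin{lemma}\label{lem:key}
Let $a\in\{0,\alpha\}$ and $r\in[0,\gamma]$ be such that
$\theta:=\min(\frac12+a-r,\frac12)$ is positive. Let $Y\in\mathcal V_a$
and $M=1+\sup_t\|Y_t\|_a$. Then $Z=\Phi Y$ is a well defined element of
$\mathcal V_r$, it is continuous with respect to $\|\cdot\|_r$, and
\begin{equation}\label{eq:key}
  \|Z_t-S_{t-s}Z_s\|_r\le CM(t-s)^\theta,\qquad 0\le s\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
For both values of $a$, the maps $F\colon V_a\to H$ and
$B\colon V_a\to HS(U_0,V_a)$ grow at most linearly. Since $1-r\ge\theta$
and $\frac12-(r-a)^+=\theta$, Lemma~\ref{lem:facts}\,(i) gives
\[
  h\,\|S_hF(v)\|_{V_r}+h^{1/2}\,\|S_hB(v)\|_{HS(U_0,V_r)}
  \le Ch^\theta\,(1+\|v\|_{V_a})
\]
for $h\in(0,T]$ and $v\in V_a$. It also shows that $S_hF(v)\in V_r$ and
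$S_hB(v)\in HS(U_0,V_r)$ depend continuously on $(h,v)\in(0,T]\times H$.
The integrands in $(\Phi Y)_t$ are therefore predictable on $[0,t)$ with
values in these spaces, and Lemma~\ref{lem:facts}\,(ii) yields
\begin{multline*}
  \Big\|\int_s^tS_{t-u}F(Y_u)\,du+\int_s^tS_{t-u}B(Y_u)\,dW_u\Big\|_r\\
  \le CM\int_0^{t-s}h^{\theta-1}\,dh
  +CM\Big(\int_0^{t-s}h^{2\theta-1}\,dh\Big)^{1/2}
  \le CM(t-s)^\theta .
\end{multline*}
As $\|S_t\xi\|_r\le C$, the case $s=0$ shows that $Z$ is a well defined
adapted $V_r$-valued process with $\sup_t\|Z_t\|_r<\infty$. By the
semigroup law, the sum of the two integrals over $[s,t]$ equals
$Z_t-S_{t-s}Z_s$. This proves~\eqref{eq:key}.

Now fix $\tau\in[0,T]$ and $\delta>0$, and put $s=(\tau-\delta)^+$. For
$t\in[0,T]$ with $|t-\tau|\le\delta$, two applications of~\eqref{eq:key}
give
\[
  \|Z_t-Z_\tau\|_r\le\|S_{t-s}Z_s-S_{\tau-s}Z_s\|_r+CM\delta^\theta .
\]
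The first term on the right tends to zero as $t\to\tau$, by strong
continuity of $S$ on $V_r$ and dominated convergence. Since $\delta$ is
arbitrary, $Z$ is continuous at $\tau$ with respect to $\|\cdot\|_r$.
Lemma~\ref{lem:facts}\,(iii) then provides a predictable $V_r$-valued
modification, so $Z\in\mathcal V_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:key} with $(a,r)=(0,0)$, the map $\Phi$ sends
$\mathcal V_0$ to itself. For $\lambda>0$ give $\mathcal V_0$ the
equivalent norm $|Y|_\lambda=\sup_te^{-\lambda t}\|Y_t\|_0$.
Lemma~\ref{lem:facts}\,(ii), the Cauchy--Schwarz inequality and the
Lipschitz conditions imply
\[
  \|(\Phi Y)_t-(\Phi Y')_t\|_0^2
  \le C\int_0^t\|Y_u-Y'_u\|_0^2\,du
  \le\frac{C}{2\lambda}\,e^{2\lambda t}\,|Y-Y'|_\lambda^2
\]
for $Y,Y'\in\mathcal V_0$. Thus $\Phi$ is a contraction for large
$\lambda$, and \eqref{eq:mild} has exactly one solution $X$ in
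$\mathcal V_0$. Since $\mathcal V_\gamma\subset\mathcal V_0$, this
includes the uniqueness assertion.

We now apply Lemma~\ref{lem:key} to $X=\Phi X$. The choice
$(a,r)=(0,\alpha)$ gives $X\in\mathcal V_\alpha$. The choice
$(a,r)=(\alpha,\gamma)$ then gives $X\in\mathcal V_\gamma$, together with
continuity in $L^p(\Omega;V_\gamma)$. Take the predictable
$V_\gamma$-valued representative. Then $B(X_t)$ is measurable in
$HS(U_0,V_\alpha)$, being the pointwise limit of $S_{1/n}B(X_t)$ in that
space, and Assumption~\ref{as:B} gives the second bound
in~\eqref{eq:moments}.

Finally, Lemma~\ref{lem:key} with $a=\alpha$ gives~\eqref{eq:extra}. With
$N=1+\sup_t\|X_t\|_\gamma$ and Lemma~\ref{lem:facts}\,(i) we obtain, for
$r\in[0,\gamma)$ and $0\le s<t\le T$,
\begin{align*}
  \|X_t-X_s\|_r
  &\le\|X_t-S_{t-s}X_s\|_r+\|(S_{t-s}-I)X_s\|_r\\
  &\le CN(t-s)^{\min(\frac12+\alpha-r,\frac12)}+CN(t-s)^{\gamma-r}.
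\end{align*}
Both exponents are at least $\min(\gamma-r,\frac12)$, because
$\gamma\le\alpha+\frac12$. This proves~\eqref{eq:holder}.
\end{proof}

\end{document}
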